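# Exact Implementation without Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which social choice functions can be implemented exactly, by backward induction or by iterated deletion of weakly dominated strategies, when mechanisms are finite and may use lotteries but not transfers. On every finite domain in which two like-minded groups never cover the whole society, we give a necessary and sufficient condition on pairs of states. (The result for weak dominance assumes strict preferences.) If no agent is ever assigned a worst outcome, the condition is just unanimity. This shows how much of the theorem of Abreu and Matsushima (1994) survives the removal of money.

## 1 Introduction

Abreu and Matsushima (1994) showed that, with three or more agents, lotteries and arbitrarily small transfers, every social choice function (SCF) is exactly implementable by a finite mechanism that is solvable by iterated weak dominance. Chen and Sun (2015), building on Glazer and Perry (1996), obtained a counterpart for backward induction. Both proofs depend on transfers. What can be implemented when there is no money at all?

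There are three reasons to want an answer. First, dominance solvability entered implementation theory as a way to study voting (Moulin, 1979), where payments are ruled out. Second, the general results on subgame-perfect implementation (Moore and Repullo, 1988; Abreu and Sen, 1990; Vartiainen, 2007a) rely on integer games or similar devices, and so does the extension to lotteries in Vartiainen (2007b). Jackson (1992) asked what can be done without such devices, and the leading general answers use transfers (see also Chen et al., 2022). Third, a characterization would show which restrictions come from the solution concept and which come from the lack of a way to punish.

Without money, the problem is an old one. In the words of Trick (2006):

> The problem of characterizing voting rules implementable by backward induction (or sophisticated voting) has been a longstanding problem in social choice.

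The closest work concerns deterministic mechanisms. Herrero and Srivastava (1992) give a necessary and sufficient condition for backward induction, which is checked by an algorithm rather than read off the preferences. Dutta and Sen (1993) treat Condorcet-type rules, and Horan (2012) gives a pairwise characterization for binary agendas. We know of no characterization for finite mechanisms that have lotteries but no transfers, under either solution concept.

We provide one for *diverse* domains. These include all finite domains in which fewer than half of the agents ever share a preference over lotteries. An SCF is implementable by backward induction if and only if it satisfies a pairwise condition that we call *reachability* (Theorem 2). With strict preferences, the same condition characterizes dominance-solvable implementation (Theorem 3). Neither efficiency nor Maskin monotonicity is required. We apply the result to majoritarian voting rules, including Copeland's and Kemeny's (Theorem 4), and to stable matching rules (Theorem 5). We also show that, under a mild condition, integer games add nothing (Theorem 6).

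The idea comes from Xiong (2025), who studies strict dominance. He shows by construction that lotteries placed off the solution can replace transfers in a finite mechanism, while the outcome on the solution stays deterministic. His impossibility proofs turn on agents for whom an outcome is the worst possible. Our necessity proof develops the second observation, and our sufficiency proof develops the first. The main new step is an induction on the number of states at which the target is deterministic. At a carefully chosen set of such states, we replace the target by a nearby lottery that one agent likes less, and we then let that agent reject it.

Section 2 sets up the model, and Section 3 reviews Abreu and Matsushima (1994) and states our conditions. Sections 4 and 5 treat backward induction and weak dominance. Section 6 contains the applications, Section 7 allows infinite action sets, and Section 8 concludes.

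## 2 Model

There is a set $\mathcal I$ of $n$ agents and a finite set $Z$ of outcomes, with $|Z|\ge 2$. We identify outcomes with degenerate lotteries in $\Delta(Z)$, and write $\Delta^\circ(Z)$ for the lotteries with full support. A *utility function* is a vector $v\in[0,1]^Z$ with minimum $0$ and maximum $1$. It assigns expected utility $v\cdot y$ to a lottery $y$. Ties are allowed, but complete indifference is not.

A *type* is a set of utility functions. We treat two kinds of problems together.

- In a *cardinal problem*, each type is a single utility function.
- In a *$\delta$-ordinal problem*, where $0<\delta\le 1/(|Z|-1)$, each type corresponds to a strict ranking of $Z$. It contains every utility function that represents this ranking and separates any two outcomes by at least $\delta$.

A *state* $\theta=(\theta_i)_{i\in\mathcal I}$ is a profile of types. The *domain* $\Theta$ is a finite set of at least two states. We write $u\in\theta$ if $u_i\in\theta_i$ for all $i$. The agents know $u$, and the designer does not.

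We write $y\succ_i^\theta y'$ if $v\cdot y>v\cdot y'$ for all $v\in\theta_i$. Since types are compact, this relation is open. All members of a type order $Z$ in the same way, so an agent's best and worst outcomes at $\theta$ are well defined.

A *rule* is a map $h:\Theta\to\Delta(Z)$. An SCF is a rule $f$ with values in $Z$.

A *tree* is a finite game form with perfect information. Its moves are made by agents or by chance, with fixed positive probabilities, and its terminal nodes are labelled by lotteries. SPE stands for subgame-perfect equilibrium.

**Definition 1.** A tree *BI-implements* a rule $h$ if, for all $\theta\in\Theta$ and $u\in\theta$, every pure or mixed SPE induces the lottery $h(\theta)$.

A *mechanism* consists of finite strategy sets $S_i$ and a map $g:S=\times_i S_i\to\Delta(Z)$. An *elimination procedure* repeatedly deletes some strategies that are weakly dominated by a pure strategy in the current game, until no such strategy remains.

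**Definition 2.** A mechanism *DS-implements* an SCF $f$ if, for all $\theta\in\Theta$ and $u\in\theta$, every elimination procedure leaves only profiles $s$ with $g(s)=f(\theta)$.

## 3 Review of Abreu and Matsushima (1994)

The benchmark is the following result, which we do not use in any proof.

**Theorem 1 (Abreu and Matsushima, 1994).** *In their finite complete-information environment with at least three agents, if the designer can randomize and use arbitrarily small transfers, then every SCF is exactly implementable in iteratively weakly undominated strategies by a finite mechanism.*

Money plays two roles here. It makes the agents' preferences differ from one another, and it leaves room to make an agent better or worse off. We keep a weak form of the first property as an assumption. We replace the second by a condition on $f$ that turns out to be necessary.

A set of agents is *homogeneous* at $\theta$ if all its members have the same type at $\theta$. The empty set is homogeneous.

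**Definition 3.** $\Theta$ is *diverse* if there are no distinct $\theta,\theta'\in\Theta$ such that $\mathcal I$ is the union of a set homogeneous at $\theta$ and a set homogeneous at $\theta'$.

Diversity implies that $n\ge3$ and that $\mathcal I$ is never homogeneous. It holds if fewer than half of the agents share a type at each state. It also holds if some three agents always have pairwise different types. In particular, it holds for generic cardinal problems with $n\ge 3$ and $|Z|\ge3$.

If $h(\theta)\in Z$, let
$$A_h(\theta)=\{i\in\mathcal I: h(\theta)\text{ is not a worst outcome for } i \text{ at }\theta\}.$$
Following Xiong (2023), we call these agents *active* at $\theta$.

Let $A\subseteq\mathcal I$, $b\in Z$ and $y\in Z\cup\Delta^\circ(Z)$, with $y\ne b$. We say that *$A$ leads from $b$ to $y$ at $\theta'$* if the following hold at $\theta'$:

- **(R1)** $b$ is not a best outcome for some member of $A$;
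- **(R2)** if $y\in Z$, then $y$ is not a worst outcome for some member of $A$;
- **(R3)** if $A$ is homogeneous, then its members strictly prefer $y$ to $b$.

**Definition 4.** An SCF $f$ satisfies *reachability* if $A_f(\theta)$ leads from $f(\theta)$ to $f(\theta')$ at $\theta'$ whenever $f(\theta)\neq f(\theta')$.

Here (R2) says that $A_f(\theta)\cap A_f(\theta')\ne\varnothing$. Informally, the three conditions let members of $A$ walk from $b$ to $y$ through lotteries, each step being a strict improvement for one of them (see Lemma 5). Such walks are related to the sequences in Condition $\alpha$ of Abreu and Sen (1990).

Two consequences of the definition will be used below.

- **(F1)** If $y\succ_i^{\theta'}b$ for some $i\in A$, then $A$ leads from $b$ to $y$ at $\theta'$.
- **(F2)** If $A$ leads from $b$ to $y$ at $\theta'$, then it leads from $b$ to every full-support lottery close enough to $y$.

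## 4 BI-implementation

**Theorem 2.** *Consider a cardinal or $\delta$-ordinal problem with a diverse domain. An SCF is BI-implementable if and only if it satisfies reachability. The "only if" part holds on every domain, and the "if" part needs no chance moves.*

If every agent is active at every state, (R2) and (R3) hold automatically on a diverse domain. This gives the following.

**Corollary 1.** *Suppose that $\Theta$ is diverse and that $f(\theta)$ is never a worst outcome for an agent at $\theta$. Then $f$ is BI-implementable if and only if it selects an outcome in $f(\Theta)$ whenever that outcome is best for all agents.*

For example, let $n\geq 3$ and add to each outcome a profile of transfers in $\{-\varepsilon,0,\varepsilon\}^{\mathcal I}$. Suppose each agent values her own transfer and ignores the others'. Then types are pairwise different, and an outcome without transfers is neither best nor worst for anyone. So every SCF that makes no transfers is BI-implementable, as in Chen and Sun (2015).

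Diversity cannot be deleted from Theorem 2. Divide the agents into two nonempty blocs with the following utilities, in tenths, over $(a,b,c,d)$.

| state | bloc 1 | bloc 2 | $f$ |
|---|---|---|---|
| $\theta$ | $(1,9,0,10)$ | $(10,9,1,0)$ | $a$ |
| $\theta'$ | $(9,10,1,0)$ | $(9,1,10,0)$ | $b$ |

Reachability holds. Suppose a tree implements $f$, and fix a pure SPE at each state. By backward induction, agents with a common utility function cannot gain by deviating jointly. Let bloc 1 follow its strategies for $\theta'$ and bloc 2 its strategies for $\theta$. The resulting lottery is worth at most $1$ to bloc 1 at $\theta$, and at most $1$ to bloc 2 at $\theta'$. But these two utilities sum to $10$ on every lottery.

### 4.1 Necessity

We say that $A$ *can force* $b\in Z$ from a node if its members have pure strategies under which play from that node ends at the label $b$, whatever the other agents and chance do. If no node is mentioned, we mean the root.

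**Lemma 1.** *If a tree BI-implements an SCF $f$, then $A_f(\theta)$ can force $f(\theta)$ for each $\theta\in\Theta$.*

**Lemma 2.** *Suppose $A$ can force $b$ in a tree, and fix any utility profile.*

*(a) If $b$ is a best outcome for all members of $A$, then some SPE induces $b$. If it is their unique best outcome, then every SPE does.*

*(b) If all members of $A$ have the utility function $v$, then some SPE induces either $b$ or a lottery $y$ with $v\cdot y>v\cdot b$.*

**Proof of the "only if" part of Theorem 2.** Let $b=f(\theta)\ne f(\theta')$ and $A=A_f(\theta)$. Disjoint sets cannot force different outcomes, so Lemma 1 gives (R2). If (R1) failed, Lemma 2(a) would give an SPE inducing $b$ at $\theta'$, a contradiction. If $A$ is homogeneous at $\theta'$, choose $u\in\theta'$ that gives all its members the same utility function. Lemma 2(b) then gives (R3). ∎

#### 4.1.1 Proof of Lemma 1

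Fix $u\in\theta$, and let $b=f(\theta)$ and $A=A_f(\theta)$. Call a node *good* if every pure SPE of its subgame induces $b$. The root is good, and a good terminal node has label $b$. Any choice of pure SPEs at the children of a node extends to an SPE at that node, by adding any optimal move of its owner. Consider a good nonterminal node.

- If it belongs to a member of $A$, some child is good. Otherwise, choose at each child an SPE that does not induce $b$. The extension does not induce $b$ either.
- If it belongs to chance, every child is good, because $b$ is an extreme point of $\Delta(Z)$.
- If it belongs to $i\notin A$, every child is good. Indeed, choose any pure SPEs at the children. An optimal move induces $b$, which gives $i$ her lowest possible utility. Hence every move is optimal, and so every move induces $b$.

The members of $A$ therefore force $b$ by always moving to a good child. ∎

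#### 4.1.2 Proof of Lemma 2

Let $D=\{b\}$ in case (a), and $D=\{b\}\cup\{y:v\cdot y>v\cdot b\}$ in case (b). The set $D$ is convex. It contains every lottery that a member of $A$ strictly prefers to an element of $D$.

We show by backward induction that each node from which $A$ can force $b$ has a pure SPE inducing a lottery in $D$. This is clear at terminal nodes. At a node of a member of $A$, some child has such an SPE. Either moving there is optimal, or an optimal move is strictly better and hence also leads into $D$. At any other node all children have such an SPE, and the claim follows.

If $b$ is the unique best outcome of every member of $A$, the same induction shows that every SPE induces $b$. ∎

### 4.2 Sufficiency

In this subsection, "implementable" means BI-implementable by a tree without chance moves. We prove the result for a class of rules larger than the SCFs.

A rule $h$ is *admissible* if its values lie in $Z\cup\Delta^\circ(Z)$ and if $A_h(\theta)$ leads from $h(\theta)$ to $h(\theta')$ at $\theta'$ whenever $h(\theta)\in Z$ and $h(\theta')\ne h(\theta)$. Let
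$$X(h)=\{\theta\in\Theta:h(\theta)\in Z\}.$$
A *$b$-coalition* of $h$ is a set $A_h(\theta)$ with $h(\theta)=b\in Z$. It is *minimal* if it strictly contains no other $b$-coalition.

**Lemma 3.** *If $\Theta$ is diverse, every rule with values in $\Delta^\circ(Z)$ is implementable.*

**Lemma 4.** *Let $h$ be admissible, let $B$ be a minimal $b$-coalition of $h$, and let $j\in B$. Put*
$$E_B=\{\theta:h(\theta)=b\text{ and }A_h(\theta)=B\}.$$
*There is an admissible rule $h'$ that agrees with $h$ outside $E_B$ and satisfies $h'(\theta)\in\Delta^\circ(Z)$ and $b\succ_j^\theta h'(\theta)$ for all $\theta\in E_B$. In particular, $|X(h')|<|X(h)|$.*

**Lemma 5.** *Suppose agents $i$ and $j$ have different types at $\theta$. For any $y,y'\in\Delta^\circ(Z)$, there is a finite sequence in $\Delta^\circ(Z)$ from $y$ to $y'$ in which each term is strictly preferred to its predecessor, at $\theta$, by $i$ or by $j$.*

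**Proof of the "if" part of Theorem 2.** We show by induction on $|X(h)|$ that every admissible rule $h$ is implementable. Lemma 3 covers $X(h)=\varnothing$. Constant rules are trivially implementable. So let $h$ be nonconstant, with $X(h)\ne\varnothing$.

We repeatedly let one agent choose between two trees that implement rules $p$ and $q$. At a state where $p$ and $q$ agree, every SPE induces their common value. At a state where she strictly prefers one value, every SPE induces that value.

*Case 1: $h$ takes two different values $a,b\in Z$.* Pick a minimal $a$-coalition and a minimal $b$-coalition. By (R2) they have a common member $j$. Apply Lemma 4 to each coalition, with agent $j$. This gives two rules, both implementable by the induction hypothesis. They differ from $h$ on disjoint sets of states, and wherever one of them differs from $h$, it is strictly worse for $j$. Letting $j$ choose between them implements $h$.

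*Case 2: $h$ takes exactly one value $b\in Z$.* Let $E=X(h)$, and let $J$ be the union of the minimal $b$-coalitions. These coalitions are nonempty by (R1). Call a state $\theta\notin E$ *bound* if some minimal $b$-coalition is homogeneous at $\theta$, and *free* otherwise. Every $b$-coalition contains a minimal one. Hence at a free state no $b$-coalition is homogeneous, and neither is $J$.

Let $\mathcal H$ be the set of rules that agree with $h$ on $E$ and at bound states, and take values in $\Delta^\circ(Z)$ at free states. Every $q\in\mathcal H$ is admissible: at a free state, (R1) does not depend on the value of $q$, while (R2) and (R3) are vacuous. Moreover, $X(q)=E$, and $q$ has the same $b$-coalitions as $h$. Lemma 4 and the induction hypothesis therefore give the following.

> $(*)$ For each $q\in\mathcal H$ and $j\in J$, there is an implementable rule $q^j$ that agrees with $q$ outside $E$. At each state in $E$, its value is either $b$ or strictly worse than $b$ for $j$.

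*Step 1: some rule in $\mathcal H$ is implementable.* Choose $p\in\mathcal H$ so that at each $\theta\notin E$, some member of $J$ strictly prefers $p(\theta)$ to $b$. At bound states this holds by (R3). At a free state, (R1) gives a member of $J$ for whom $b$ is not best, and we choose a full-support lottery that she strictly prefers to $b$.

Let the members of $J$ move in a fixed order. Each $j$ may enter a tree implementing $p^j$, or pass. If all pass, the outcome is $b$.

At a state in $E$, backward induction gives $b$ at each of these nodes. At a state $\theta\notin E$, entering always gives $p(\theta)$. The equilibrium lottery at each of these nodes therefore lies on the segment between $b$ and $p(\theta)$. It equals $p(\theta)$ at the node of an agent who strictly prefers $p(\theta)$ to $b$, and hence at all earlier nodes. So this tree implements $p$.

*Step 2: every rule in $\mathcal H$ is implementable.* Let $q\in\mathcal H$ be implementable. Suppose $r\in\mathcal H$ differs from $q$ only at one free state $\theta$, and $r(\theta)\succ_j^\theta q(\theta)$ for some $j\in J$. By $(*)$, letting $j$ choose between $q$ and $r^j$ implements $r$.

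Since $J$ contains two different types at $\theta$, Lemma 5 shows that finitely many such changes move the value at $\theta$ to any full-support lottery. Starting from $p$ and treating the free states one at a time, we reach $h$. ∎

#### 4.2.1 Proof of Lemma 3

Splitting the outcome into many small pieces, and eliciting types by lotteries, are ideas of Abreu and Matsushima (1992). The sequential form, with a penalty for the last liar, is that of Glazer and Perry (1996). Those papers assume that each agent can be punished individually. Here the penalty falls on a type, and it may affect everyone else as well.

Let $\mathcal T$ be the finite set of types occurring in $\Theta$. There are $\kappa\in(0,1]$ and vectors $e(t)\in\mathbb R^Z$, for $t\in\mathcal T$, with $\sum_z e_z(t)=0$ and $\sum_z|e_z(t)|\le1$, such that
$$v\cdot e(t)\ge\kappa\quad\text{and}\quad v\cdot e(t)\ge v\cdot e(t')+\kappa\qquad\text{for all }v\in t\text{ and }t'\ne t.\tag{1}$$

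In a cardinal problem, subtract the mean from the utility vector and divide by the Euclidean length of the result. The Cauchy–Schwarz inequality then gives $v\cdot e(t)>\max\{0,v\cdot e(t')\}$. In a $\delta$-ordinal problem, let $e_z(t)$ be the number of outcomes ranked below $z$, minus $(|Z|-1)/2$. The same inequality follows from the rearrangement inequality and the fact that these vectors average to zero over all rankings. A common rescaling and compactness give (1).

Let $h$ take values in $\Delta^\circ(Z)$, and let $\mu>0$ be the least probability that a value of $h$ assigns to an outcome. Put
$$\alpha=\frac{\mu}{2n+1},\qquad \beta=\frac{\alpha\kappa}{3},\qquad \bar h(\theta)=h(\theta)-\alpha\sum_i e(\theta_i),$$
and fix an integer $K>1/(\beta\kappa)$.

For $m\in\Theta^{\mathcal I}$, define $\phi(m)=\bar h(\theta)$ if $\{i:m_i\ne\theta\}$ is homogeneous at $\theta$. If there is no such $\theta\in\Theta$, let $\phi(m)$ be the uniform lottery. At most one state qualifies. Indeed, for $\theta\neq\theta'$ the sets $\{i:m_i\ne\theta\}$ and $\{i:m_i\ne\theta'\}$ cover $\mathcal I$, and $\Theta$ is diverse.

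The tree has $K$ rounds. In round $k$, the agents announce states $m_i^k\in\Theta$ one after another. After the last round, they report their own types $r_i\in\mathcal T$ one after another. Let $L$ be the author of the last announcement that differs from the profile $r=(r_i)_{i\in\mathcal I}$. The terminal label is
$$\frac1K\sum_{k=1}^K\phi(m^k)\;+\;\alpha\sum_i e(r_i)\;-\;\beta\,e(r_L),\tag{2}$$
where the third term is omitted if every announcement equals $r$. Each $\phi(m)$ gives every outcome probability at least $(n+1)\alpha$, so (2) is a lottery.

Fix $\theta$, $u\in\theta$ and an SPE.

*Type reports are truthful after every history.* Argue backward. Given that later reports are truthful, reporting $\theta_i$ instead of another type does not affect the first term of (2). It raises $i$'s utility from the second term by at least $\alpha\kappa$. It changes her utility from the third by at most $2\beta<\alpha\kappa$. So $r=\theta$.

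Call an announcement other than $\theta$ a *lie*.

*After any history, only agents with the type of the most recent liar lie again. If nobody has lied, nobody will.* Argue backward again, and consider an announcement by agent $i$. If $i$ has the type of the most recent liar, that type is unchanged whatever she announces, and the claim follows from the induction hypothesis.

Otherwise, compare telling the truth with lying. After either choice, all later lies come from a single type, so each later round has $\phi(m^k)=\bar h(\theta)$. Thus her utility from the first term of (2) differs by at most $1/K$ between the two choices. The second term is the same.

After a lie, the third term is $-\beta e(\theta_i)$. After the truth, it is either zero or $-\beta e(t')$ with $t'\ne\theta_i$. By (1), the truth gains at least $\beta\kappa>1/K$ on this term. So she tells the truth, and the claim follows.

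At the root nobody has lied. Hence nobody lies, and (2) equals $h(\theta)$. ∎

#### 4.2.2 Proof of Lemma 4

At each $\theta\in E_B$, the outcome $b$ is not worst for $j$. So there are full-support lotteries arbitrarily close to $b$ that are strictly worse for her. Let $h'(\theta)$ be one of them, and let $h'=h$ elsewhere.

To check admissibility, take $\theta_1\in X(h')=X(h)\setminus E_B$ and a state $\theta$ with $h'(\theta)\ne h'(\theta_1)$. Note that $A_{h'}(\theta_1)=A_h(\theta_1)$. There are three possibilities.

- If $\theta\notin E_B$, the requirement is the same as for $h$.
- If $\theta\in E_B$ and $h(\theta_1)\ne b$, it follows from (F2), provided $h'(\theta)$ is close enough to $b$.
- If $\theta\in E_B$ and $h(\theta_1)=b$, then $A_h(\theta_1)$ is a $b$-coalition other than $B$. By minimality it contains an agent $i\notin B=A_h(\theta)$. For her, $b$ is a worst outcome at $\theta$, so she strictly prefers every full-support lottery to $b$. Now (F1) applies. ∎

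#### 4.2.3 Proof of Lemma 5

Let $d$ be a positive multiple of $e(\theta_i)-e(\theta_j)$, small enough that $x+d\in\Delta^\circ(Z)$ for all $x$ on the segment from $y$ to $y'$. By (1), $v\cdot d$ is positive on $\theta_i$ and negative on $\theta_j$, and is bounded away from zero on both.

Put $x_k=y+\frac kM(y'-y)$, and consider the sequence
$$x_0,\ x_0+d,\ x_1,\ x_1+d,\ \dots,\ x_M.$$
Agent $i$ strictly prefers $x_k+d$ to $x_k$. The next step adds $-d+(y'-y)/M$, which is a strict improvement for $j$ when $M$ is large. ∎

## 5 DS-implementation

Simultaneous moves do not enlarge the class of implementable SCFs when the solution concept is iterated weak dominance.

**Theorem 3.** *Consider a cardinal problem with a diverse domain, in which no agent is ever indifferent between two outcomes. An SCF is DS-implementable if and only if it satisfies reachability.*

Fix a mechanism and a utility profile. Say that $s_i'$ *covers* $s_i\ne s_i'$ in a product set $R\subseteq S$ if both lie in $R_i$ and $s_i'$ is at least as good for $i$ against every element of $R_{-i}$. A *step* removes one covered strategy.

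Every elimination procedure can be carried out as a sequence of steps. Indeed, a strategy deleted in a round is dominated by one that is undominated in that round, and the latter is not deleted in that round.

**Lemma 6.** *Consider a cardinal problem in which no agent is ever indifferent between two outcomes. Suppose that in some mechanism, at each $\theta$, some sequence of steps leaves only profiles with outcome $f(\theta)$. Then $f$ satisfies reachability.*

**Lemma 7.** *Suppose no agent is indifferent between two distinct lotteries in $g(S)$. If some sequence of steps leaves a single profile, with outcome $a$, then every elimination procedure leaves only profiles with outcome $a$.*

Lemma 7 is a known order-independence result (Gretlein, 1983; Marx and Swinkels, 1997). We include a proof for completeness.

**Proof of Theorem 3.** Lemma 6 gives the "only if" part. Conversely, Theorem 2 gives a tree without chance moves that BI-implements $f$.

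Perturb its labels outside $f(\Theta)$ slightly, treating equal labels alike. Do so in such a way that, for every agent and state, all strict comparisons between labels are preserved and no two distinct labels are tied. This is possible because each label need only avoid finitely many proper affine subsets of $\Delta(Z)$.

Fix $\theta$ and a pure SPE $\sigma$ of the perturbed tree. Since strict comparisons were preserved, $\sigma$ is also an SPE of the original tree. It therefore ends at the label $f(\theta)$, which was not perturbed.

Now take the normal form of the perturbed tree. Go through the decision nodes, treating each node after all its successors. At a node $x$, remove one by one the remaining strategies of its owner that disagree with $\sigma$ at $x$. All remaining strategies follow $\sigma$ below $x$. Hence each removed strategy is covered by the strategy obtained from it by switching to $\sigma$ at $x$. Only $\sigma$ is left at the end, and Lemma 7 applies. ∎

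The "if" part uses strictness only between distinct values of $f$. The "only if" part holds even if just one elimination procedure at each state is required to work.

### 5.1 Proof of Lemma 6

Let $b=f(\theta)$ and $A=A_f(\theta)$. Let $S=R^0\supset\dots\supset R^m$ be the given sequence of steps at $\theta$, and pick $s^*\in R^m$. We claim that
$$g(s_A^*,s_{-A})=b\quad\text{for all }s_{-A}\in R^k_{-A},\qquad k=m,\dots,0.\tag{3}$$
This holds for $k=m$. Suppose it holds for $k+1$. If the step from $R^k$ removes a strategy of a member of $A$, there is nothing to prove. Suppose it removes a strategy $s_i$ with $i\notin A$. In any profile in (3) that uses $s_i$, switching to the covering strategy gives $b$. As $b$ is $i$'s unique worst outcome, the profile itself gives $b$. This proves (3).

Now let $f(\theta')\ne b$. Applying (3) with $k=0$ at both states shows that the two sets of active agents intersect. This is (R2).

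If $b$ is best at $\theta'$ for all members of $A$, let $D=\{b\}$. Otherwise, if they share a utility function $v$ at $\theta'$, let $D=\{y:v\cdot y\ge v\cdot b\}$. In either case, $D$ contains every lottery that a member of $A$ weakly prefers at $\theta'$ to an element of $D$.

Consider the property that $g(s_A,R_{-A})\subseteq D$ for some $s_A\in R_A$. It holds for $R=S$ by (3). It survives each step at $\theta'$, because a removed component of $s_A$ can be replaced by a strategy that covers it. Hence $f(\theta')\in D$. This is a contradiction in the first case, which proves (R1). In the second case it gives (R3), since preferences over $Z$ are strict. ∎

### 5.2 Proof of Lemma 7

Call a product set *solvable* if some sequence of steps reduces it to one profile, with outcome $a$. We show, by induction on the number of strategies, that every step from a solvable set $R$ leads to a solvable set.

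Suppose the step removes $s$, covered by $t$. Suppose a solving sequence starts by removing $s'$, covered by $t'$. If $s=s'$, we are done. If $t=s'$ and $t'=s$, the two strategies always give their owner equal utility, and hence give equal lotteries. Then $R-s$ is a relabelling of the solvable set $R-s'$.

In the remaining cases, $s$ is covered in $R-s'$, by $t$ if $t\neq s'$ and by $t'$ otherwise. Likewise, $s'$ is covered in $R-s$. By induction $R-s'-s$ is solvable, and therefore so is $R-s$.

Thus every elimination procedure ends in a solvable set $R$ with no weakly dominated strategy. A step in such a set can only remove a duplicate of another strategy. This neither changes the set of outcomes nor creates a weakly dominated strategy. Following a solving sequence, we conclude that $g(R)=\{a\}$. ∎

## 6 Voting and matching

### 6.1 Voting

The domain of all profiles of rankings is not diverse. Theorem 2 nevertheless determines which majoritarian rules are implementable on it. We call $f$ *majoritarian* if it selects any outcome that a strict majority ranks first.

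**Theorem 4.** *Let $n\ge3$ be odd and $|Z|\geq3$. Consider a $\delta$-ordinal problem whose domain contains every profile of strict rankings. A majoritarian SCF is BI-implementable if and only if it never selects an outcome that a majority ranks last.*

The Copeland, Kemeny and instant-runoff rules qualify under any deterministic tie-breaking. By contrast, no binary agenda always selects a Copeland winner once there are enough outcomes (Moulin, 1986). Plurality fails the condition with seven voters split $3$–$2$–$2$.

**Proof of Theorem 4.** Suppose a majority ranks $b=f(\theta)$ last at $\theta$. Let $\theta'$ be a state at which that majority ranks some $c\ne b$ first and all other agents rank $b$ first. Then $f(\theta')=c$, so (R1) fails and $f$ is not implementable.

Conversely, suppose every $A_f(\theta)$ is a majority. Let $\Theta_0$ be the set of profiles in which no majority shares a ranking. It is diverse. On $\Theta_0$, (R1) holds because $f$ is majoritarian, (R2) holds because majorities intersect, and (R3) is vacuous. By Theorem 2, some tree implements $f$ on $\Theta_0$.

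Take any $z\in Z$ and any set $C$ of $(n+1)/2$ agents. Consider a profile at which the members of $C$ rank $z$ first without all having the same ranking, and the others rank $z$ last. This profile lies in $\Theta_0$, its outcome is $z$, and its active agents are exactly $C$. By Lemma 1, $C$ can force $z$ in the tree.

At a state outside $\Theta_0$, some such $C$ shares a ranking. Its top outcome is the one that $f$ selects, and by Lemma 2(a) every SPE induces it. ∎

### 6.2 Matching

Consider a marriage market with at least two agents on each side, and let $Z$ be the set of matchings. Each agent's utility depends only on her own assignment, which is a partner or being single. It has no ties between different assignments.

**Theorem 5.** *In any cardinal problem of this kind, every SCF that always selects a stable matching is BI-implementable.*

**Proof.** For distinct agents $i$ and $j$, there is a matching whose only pair contains $i$ but not $j$. Agent $j$ is indifferent between it and the empty matching, and $i$ is not. So types are pairwise different, and the domain is diverse.

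By stability, an inactive agent is single and prefers every partner to being single. Two inactive agents on opposite sides would block, so all inactive agents are on one side. The active agents thus include a whole side, which makes (R3) vacuous.

If no agent is active at both $\theta$ and $\theta'$, the two inactive sets are the two sides. Then both selected matchings are empty, and hence equal. This gives (R2).

Finally, suppose $f(\theta)$ is best at $\theta'$ for all members of $A_f(\theta)$. Its pairs are then mutual first choices at $\theta'$, so they are matched in $f(\theta')$. Its active single agents like being single best, so they stay single. The remaining agents are all on one side, and also stay single. Thus $f(\theta')=f(\theta)$, which gives (R1). ∎

## 7 Infinite-action mechanisms

A *stage mechanism* has a bounded number of stages, observed past actions, possibly simultaneous moves, arbitrary action sets, and lotteries at terminal histories. Integer games are allowed. It *implements* $f$ if, for all $\theta$ and $u\in\theta$, a pure SPE exists and every pure SPE induces $f(\theta)$.

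**Theorem 6.** *Suppose no agent is ever indifferent between two outcomes. Suppose also that at each state $\theta$, fewer than half of the agents share a type, and fewer than half rank $f(\theta)$ last. Then $f$ is implementable by a stage mechanism if and only if it is BI-implementable.*

**Proof.** The domain is diverse. If $f$ is BI-implementable, Theorem 2 provides a tree without chance moves, and this is a stage mechanism.

Conversely, let a stage mechanism implement $f$. Each $A_f(\theta)$ is a strict majority, so (R2) and (R3) hold. It remains to prove (R1). Suppose $b=f(\theta)$ is best at $\theta'$ for all members of $A=A_f(\theta)$. Let $\sigma$ and $\sigma'$ be pure SPEs at some $u\in\theta$ and $u'\in\theta'$.

Call a history *safe* if $\sigma$ induces $b$ from it and from each of its predecessors. Let $\sigma''$ follow $\sigma$ at safe histories and $\sigma'$ elsewhere. Successors of an unsafe history are unsafe, so $\sigma''$ is an SPE at $u'$ in every unsafe subgame.

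From a safe history, $\sigma''$ induces $b$, so no member of $A$ can gain by deviating. Suppose $i\notin A$ alone changes her action at a safe history. Since $b$ is her unique worst outcome at $\theta$ and $\sigma$ is an SPE at $u$, the profile $\sigma$ induces $b$ from the resulting history. That history is therefore safe. By induction, all her deviations end in $b$.

Hence $\sigma''$ is an SPE at $u'$ that induces $b$, and $f(\theta')=b$. Reachability holds, and Theorem 2 applies. ∎

## 8 Conclusion

On diverse domains, lotteries can take over the work that transfers do in exact implementation by backward induction and by iterated weak dominance. What they cannot do is punish an agent who already receives her worst outcome. The remaining agents can therefore enforce that outcome on their own, and reachability lists all the restrictions that follow from their power.

Three questions are left. First, our characterization does not cover general non-diverse domains, including those with two agents. The example in Section 4 shows that further restrictions arise there. Second, Theorem 3 assumes strict preferences over outcomes, and we do not know the exact condition for weak dominance when ties are allowed. Third, our trees can be very large, and in ordinal problems they depend on $\delta$. It would be useful to know how small they can be made for particular rules.
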